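\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\begin{center}
{\Large\bf Exact Solutions and a Scaling Criterion for\\[2mm] Shape-dependent Multi-dimensional Fragmentation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve a class of models for the fragmentation of $d$-dimensional boxes in which the direction of a cut depends on the shape of the box. The class contains an arbitrary function. The fragmentation rate is $a=R^\alpha$, where $R(x_1,\dots,x_d)$ is any smooth homogeneous measure of size that increases without bound in each side. Side $i$ is cut with probability $\partial\ln R/\partial\ln x_i$, with a power-law daughter distribution of index $\beta_i$. For $\alpha>0$,
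\[
c=t^{(\beta_1+\dots+\beta_d)/\alpha}\,x_1^{\beta_1-2}\cdots x_d^{\beta_d-2}\,e^{-ta(x_1,\dots,x_d)}
\]
is an exact solution. If its volume is finite, its multiples attract all solutions of finite volume. Otherwise there is no scaling. For polynomial rates the transition lies on the boundary of the Newton polytope, and we find the decay exponent of every side beyond it. For a second class, with general daughter distributions, we prove a necessary and sufficient condition for a scaling solution to exist. This answers a question of Singh and Hassan for a class containing both of their models. Shattering transitions and volume distributions are also determined.
\end{abstract}

\noindent PACS: 05.20.-y, 02.50.-r.

\section{Introduction}

The crushing of rock, the degradation of polymers and the break-up of droplets all proceed by repeated breakage. When the pieces break independently and are described by a single size $x$, their distribution obeys the linear kinetic equation
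\begin{equation}
\frac{\partial c(x,t)}{\partial t}=-a(x)c(x,t)+\int_x^\infty \dd x'\,a(x')\,b(x|x')\,c(x',t),
\end{equation}
where $a$ is the fragmentation rate and $b$ is the daughter distribution.

The standard solvable case is $a=x^\alpha$, $b=\beta x^{\beta-2}/x'^{\,\beta-1}$, due to Filippov and to Ziff and McGrady [1--3]. For $\alpha>0$ the solutions approach a multiple of the scaling solution
\begin{equation}\label{oned}
t^{\beta/\alpha}x^{\beta-2}e^{-tx^\alpha}.
\end{equation}
For $\alpha<0$ mass is lost to fragments of zero size, which is called shattering. Both phenomena are now understood for general homogeneous daughter distributions [4--7]. In particular, a necessary and sufficient condition for convergence to scaling is known [6].

Much less is known when fragments also have a shape. Rectangles and boxes were studied in [8--13]. Krapivsky and Ben-Naim [10] found infinitely many conserved moments, and traced the failure of scaling in their model to them. Singh and Hassan [13] solved two models in every dimension. In their Model 1 the rate is constant and every side is cut with a power-law distribution. In their Model 2 the rate is a monomial and every side is halved. Model 2 has a scaling solution despite its hidden conserved moments. They therefore asked for a criterion that does decide whether scaling is absent. Hassan and Rodgers [12] attributed the scaling of the halving model to the fact that its shapes never change.

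Later work has let the direction of the cut depend on the shape. In the axis-parallel STIT, or Mondrian, tessellation [14, 15] each side is cut at a rate proportional to its length. Other selection and division rules were introduced by Cowan [16]. Mart\'inez and Nagel [17] combined the Mondrian division rule with rates given by intrinsic volumes, and treated the distribution of cell volumes when the rate is the volume. Callegaro and Roberts [18] obtained growth rates in a planar model in which thin rectangles break faster.

The exact joint distributions of side lengths known to us rest on one of two simplifications. Either the rate is a monomial and the ratios of daughter to parent sides do not depend on the shape, so that the moment equations reduce to a one-step recursion, or the sides evolve independently. Neither applies to a brick whose cracks start at random points of its surface.

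We consider two classes of models which need neither simplification. Model A extends the solution (\ref{oned}) to every dimension and to rates built from an arbitrary homogeneous measure of size. We decide exactly when it scales and when it shatters, for all initial data of finite volume. Model B allows general daughter distributions and contains both models of [13]. For it we give a necessary and sufficient condition for a scaling solution.

\section{Fragmentation in $d$-dimensions}

A fragment is a box with sides $x=(x_1,\dots,x_d)$ and volume $v(x)=x_1\cdots x_d$. For a vector $s$ we write $x^s=x_1^{s_1}\cdots x_d^{s_d}$ and $\bar s=s_1+\dots+s_d$. A number added to a vector is added to each component, and $K$ denotes a constant which may change from line to line. The kinetic equation and the conservation of volume in one event read
\begin{equation}\label{kin}
\frac{\partial c(x,t)}{\partial t}=-a(x)c(x,t)+\int \dd x'\,a(x')b(x|x')c(x',t),
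\qquad \int \dd x\,v(x)b(x|x')=v(x'),
\end{equation}
where $b$ vanishes unless $x_i\le x_i'$ for all $i$. By the solution we always mean the smallest non-negative one, obtained by summing over the number of break-ups. Initial data may be measures. The total volume is $V(t)=\int\dd x\,v(x)c(x,t)$.

We shall use the standard description by a tagged fragment [1, 19]. Follow the box which contains a randomly chosen material point. Its successive states $X_0,X_1,\dots$ form a Markov chain with transition law $v(x)b(x|x')/v(x')$. It enters $X_n$ at the time
\begin{equation}\label{times}
T_n=\sum_{k<n}\frac{\mathcal E_k}{a(X_k)},
\end{equation}
where the $\mathcal E_k$ are independent exponential variables of mean one. If $X(t)=X_n$ for $T_n\le t<T_{n+1}$, then $v(x)c(x,t)/V(0)$ is the distribution of $X(t)$ on the event $t<T_\infty$.

The \emph{shape} $\theta$ of a box is the orthogonal projection of $y=(\ln x_1,\dots,\ln x_d)$ on the hyperplane $H=\{\bar y=0\}$. Bounded sets of shapes correspond to bounded aspect ratios. We write $\theta_n$ for the shape of $X_n$, and $\Delta_n=\ln X_n-\ln X_{n+1}$.

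\subsection*{Model A}

Let $R(x)>0$ be continuously differentiable and homogeneous of degree one. Suppose that $\partial_iR>0$, and that $R\to\infty$ when any one side tends to infinity with the others fixed. By Euler's identity the numbers
\begin{equation}
p_i(x)=\frac{x_i\,\partial_iR(x)}{R(x)}
\end{equation}
add up to one. For real $\alpha$ and $\beta_i>0$, the model is
\begin{equation}\label{modelA}
a(x)=R(x)^\alpha,\qquad
b(x|x')=\sum_{i=1}^d p_i(x')\,\frac{\beta_i\,x_i^{\beta_i-2}}{x_i'^{\,\beta_i-1}}\prod_{j\ne i}\delta(x_j-x_j').
\end{equation}
Thus side $i$ is chosen with probability $p_i$ and is cut with the power law of Model 1 of [13]. The physical range, with at least two pieces on average, is $\beta_i\le2$. The value $\beta_i=2$ is a binary cut at a uniform position. We put $B=\bar\beta$.

One may take $R^k$ to be any homogeneous polynomial of degree $k$ with positive coefficients in which every variable occurs. The elementary symmetric polynomial $a=R^k=e_k(x)$, with all $\beta_i=2$, has a simple meaning. A crack starts at a uniformly random point of the $k$-dimensional faces of the box. It then crosses the box at right angles to a randomly chosen edge direction of that face. The case $k=1$ is the Mondrian model, $k=d-1$ is nucleation on the surface, and $k=d$ is nucleation in the bulk.

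Substituting $c=x^{\beta-2}u$ in (\ref{kin}) turns the $i$th gain term into $\beta_i\int_{x_i}^\infty\dd x_i'\,R^{\alpha-1}(\partial_iR)\,u$. Let $S_i^rx$ be the box obtained from $x$ by lengthening side $i$ until $R=r$. Taking $R$ as the variable of integration gives
\begin{equation}\label{ueq}
\frac{\partial u(x,t)}{\partial t}=-R(x)^\alpha u(x,t)+\sum_{i=1}^d\beta_i\int_{R(x)}^\infty \dd r\,r^{\alpha-1}\,u(S_i^rx,t).
\end{equation}
The shape has disappeared from the weights. We take the Laplace transform in $t$, with variable $z$, and iterate. This yields
\begin{equation}\label{series}
u(x,t)=\sum_{n\ge0}\ \sum_{i_1,\dots,i_n}\ \int\limits_{R(x)=r_0<r_1<\dots<r_n}
\Big(\prod_{k=1}^n\beta_{i_k}r_k^{\alpha-1}\dd r_k\Big)\,W_n(t)\;u\big(S_{i_n}^{r_n}\cdots S_{i_1}^{r_1}x,0\big).
\end{equation}
Here $W_n\ge0$ is the inverse transform of $\prod_{k=0}^n(z+r_k^\alpha)^{-1}$, namely
\[
W_n(t)=\sum_{k=0}^n\frac{e^{-tr_k^\alpha}}{\prod_{m\ne k}(r_m^\alpha-r_k^\alpha)}\quad(\alpha\neq0),
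\qquad W_n(t)=\frac{t^ne^{-t}}{n!}\quad(\alpha=0).
\]

Suppose now that $u(x,0)=F(R(x))$, with $F\ge0$ arbitrary. The last factor in (\ref{series}) is then $F(r_n)$, and the sum over directions gives $B^n$. At fixed $r_n=r$, the ordered integrals over $r_1,\dots,r_{n-1}$ sum to an exponential. For $\alpha\ne0$ and $\kappa=B/\alpha$, the transform of the coefficient of $F(r)\,\dd r$ is therefore
\[
\frac{Br^{\alpha-1}}{(z+R^\alpha)(z+r^\alpha)}\exp\Big(B\int_R^r\frac{r'^{\,\alpha-1}\dd r'}{z+r'^{\,\alpha}}\Big)
=Br^{\alpha-1}\frac{(z+r^\alpha)^{\kappa-1}}{(z+R^\alpha)^{\kappa+1}} .
\]
Expanding in powers of $(r^\alpha-R^\alpha)/(z+R^\alpha)$ for large $z$ and inverting, we obtain
\begin{equation}\label{closed}
c(x,t)=x^{\beta-2}e^{-tR^\alpha}\Big[F(R)+Bt\int_R^\infty \dd r\,r^{\alpha-1}F(r)\;{}_1F_1\big(1-\kappa;2;t(R^\alpha-r^\alpha)\big)\Big].
\end{equation}
For $\alpha=0$ the same summation gives
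\begin{equation}\label{closed0}
c(x,t)=x^{\beta-2}e^{-t}\Big[F(R)+\int_R^\infty\frac{\dd r}{r}F(r)\sum_{m\ge0}\frac{(Bt)^{m+1}\ln^m(r/R)}{(m+1)!\,m!}\Big].
\end{equation}

Take $\alpha>0$ and $F(r)=\tau^\kappa e^{-\tau r^\alpha}$ with $\tau>0$. For $t<\tau$, termwise integration turns the bracket in (\ref{closed}) into the binomial series of $F(R)(1+t/\tau)^\kappa$. Restarting from the result extends it to all times. Hence
\begin{equation}\label{scal}
c(x,t)=(t+\tau)^{B/\alpha}\,x^{\beta-2}\,e^{-(t+\tau)a(x)}
\end{equation}
\emph{is an exact solution for every admissible $R$, in every dimension.} It can also be checked directly in (\ref{kin}), because $\int_{x_i}^\infty\dd x_i'\,(\partial_ia)e^{-ta}=e^{-ta(x)}/t$.

For $d=1$, (\ref{closed})--(\ref{scal}) are the results of [1--3]. For $a=x_1+\dots+x_d$, (\ref{scal}) is a product of one-dimensional solutions. The idea of using the partial derivatives of a potential as event rates, so that a Gibbs weight is preserved, is familiar from rejection-free and zig-zag Monte Carlo methods [20].

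\subsection*{Model B}

Here $a>0$ is any rate which is homogeneous of degree $\alpha$ and for which $\ln a$ is a Lipschitz function of $\ln x$. The daughter distribution is subject to three conditions.
\begin{enumerate}
\item[(i)] The law of $\Delta_0$ depends on $X_0$ only through $\theta_0$, and is weakly continuous in $\theta_0$. Its second moments are bounded, and $\E[\bar\Delta_0|\theta_0]\ge m_0>0$.
\item[(ii)] There is a subspace $L\subset H$ such that, for every $\theta_0$, the support of $\theta_1-\theta_0$ spans $L$. The shape then remains in a translate $\Lambda$ of $L$. We fix $\Lambda$ and consider boxes with shapes in it.
\item[(iii)] The mean change of shape, $f(\theta)=\E[\theta_1-\theta_0|\theta_0=\theta]$, satisfies
\begin{equation}\label{mono}
\big(f(\theta)-f(\theta'),\,\theta-\theta'\big)\le0,\qquad \theta,\theta'\in\Lambda,
\end{equation}
for some scalar product on $L$.
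\end{enumerate}
Condition (iii) says that making a box more elongated does not increase its mean tendency to elongate further.

Model 1 of [13] has $L=H$ and constant $f$, as does the box model of [10]. Model 2 of [13] has $L=\{0\}$. For further examples, let $R$ be as in Model A and suppose that
\begin{equation}\label{psi}
\psi(y)=\ln R(e^{y_1},\dots,e^{y_d})\quad\hbox{is convex.}
\end{equation}
This holds for all the polynomials above, by H\"older's inequality. Choose side $i$ with probability $p_i=\partial_i\psi$. Cut it by any fixed rule for which the logarithmic decrement of the tagged side has mean $1/\beta_i$ and finite variance. The power law in (\ref{modelA}) is one such rule. Halving is another, with $1/\beta_i=\ln2$.

In these examples $L=H$, and $f$ is the projection of the vector $(-p_i/\beta_i)$. Identify $H$ with $\mathbb R^d$ modulo $(1,\dots,1)$, and give it the quotient scalar product of $\sum_i\beta_iy_i^2$. Since $\bar p=1$, the left side of (\ref{mono}) equals $-(\nabla\psi(y)-\nabla\psi(y'))\cdot(y-y')\le0$. The rate $a$ need not be related to $R$.

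\section{Scaling and multi-scaling}

Throughout this section $\alpha>0$. The moments of the distribution are
\begin{equation}
M(s,t)=\int\dd x\,x^{s-1}c(x,t).
\end{equation}
A \emph{scaling solution} is a solution $c=t^{2d/\alpha}\phi(t^{1/\alpha}x)$, $t>0$, where $\phi$ is a measure of finite non-zero volume. As in one dimension [6], we put
\begin{equation}
Y(\sigma)=(1+t)^{1/\alpha}X(t),\qquad \sigma=\ln(1+t).
\end{equation}
This Markov process is homogeneous in time. It grows exponentially at rate $1/\alpha$ and breaks at rate $a(Y)$. Scaling solutions of unit volume correspond to its stationary probability distributions.

\subsection*{Model A}

The rate decreases along the tagged path, so $T_\infty=\infty$ and the volume $V$ is constant. Define
\begin{equation}
Z(s)=\int\dd x\,x^{s-1}e^{-a(x)} .
\end{equation}
We shall prove the following alternative, for all initial data of finite volume $V>0$.

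\emph{If $Z(\beta)<\infty$, then}
\begin{equation}\label{conv}
\int\dd x\,v(x)\,\Big|c(x,t)-\frac{V}{Z(\beta)}\,t^{B/\alpha}x^{\beta-2}e^{-ta(x)}\Big|\longrightarrow0\qquad(t\to\infty),
\end{equation}
\emph{in the sense of total variation. If moreover the initial state is a single box and $Z(s+\beta-2)<\infty$, then}
\begin{equation}\label{mom}
M(s,t)\sim V\,\frac{Z(s+\beta-2)}{Z(\beta)}\;t^{(2d-\bar s)/\alpha}.
\end{equation}
\emph{If $Z(\beta)=\infty$, the volume carried by any bounded set of shapes tends to zero.} In that case there is no scaling solution, and no rescaling by a single length gives a limit of non-zero volume.

This is an alternative of the Foguel type, between stability and sweeping [21]. We give a direct proof which also covers singular data.

\medskip
\noindent\emph{A bound for a single box.} Let $c(x,0)=\delta(x-l)$. For $J\subset\{1,\dots,d\}$, let $c_J$ be the contribution of the fragments in whose history exactly the sides in $J$ have been cut. It has the form
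\[
c_J=u_J\prod_{i\in J}x_i^{\beta_i-2}\prod_{i\notin J}\delta(x_i-l_i).
\]
With $\kappa_J=\sum_{i\in J}\beta_i/\alpha$ and $\eta_J=2^{-|J|}$, we claim that
\begin{equation}\label{bound}
u_J\le K(1+t)^{\kappa_J}e^{-\eta_J(1+t)a(x)} .
\end{equation}
This is clear for $u_\emptyset=e^{-ta(l)}$. For $J\neq\emptyset$, $u_J$ starts from zero and obeys (\ref{ueq}) with the sum restricted to $i\in J$. There is also a source for each $i\in J$, equal to $\beta_il_i^{1-\beta_i}(a\,p_i\,u_{J\setminus i})(x^{(i)})$ for $x_i<l_i$. Here $x^{(i)}$ is $x$ with side $i$ restored to $l_i$.

We use induction, the inequality $we^{-2w}\le e^{-w}$, and $a(x^{(i)})\ge a(x)$. They show that the source at time $t'$ is at most
\[
K(1+t')^{\kappa_J-1-\beta_i/\alpha}\,e^{-\tau a(x)},\qquad \tau=\eta_J(1+t').
\]
The derivation of (\ref{scal}) applies to the restricted equation, with $\kappa_J$ in place of $\kappa$. By time $t$, the function $e^{-\tau a}$ has therefore become $((t-t'+\tau)/\tau)^{\kappa_J}e^{-(t-t'+\tau)a}$. Since $\eta_J(1+t)\le t-t'+\tau\le1+t$, the source contributes at most $(1+t')^{-1-\beta_i/\alpha}$ times the right side of (\ref{bound}). This factor is integrable in $t'$, which proves the claim.

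Let $s'=s+\beta-2$ and suppose that $Z(s')<\infty$. Since $a$ is increasing, all the $s_i'$ are positive. For the same reason, the right side of (\ref{bound}) only increases if each uncut side is averaged over $(0,l_i)$ with weight $x_i^{s_i'-1}$. Thus $c_J$ contributes to $M(s,t)$ at most
\begin{equation}\label{strata}
K(1+t)^{\kappa_J}\int\dd x\,x^{s'-1}e^{-\eta_J(1+t)a(x)}=O\big(t^{(2d-\bar s)/\alpha-(\kappa-\kappa_J)}\big).
\end{equation}
This is negligible on the scale of (\ref{mom}) unless every side has been cut.

\medskip
\noindent\emph{Data with a density.} By (\ref{scal}) with $\tau=1$, the measure $\pi(\dd\xi)=\xi^{\beta-1}e^{-a(\xi)}\dd\xi$ is invariant for $Y$. Its mass $Z(\beta)$ may be infinite. Suppose that $Y(0)$ has a density $\rho_0\le K$ with respect to $\pi$. Then $Y(\sigma)$ has a density $\rho_\sigma\le K$.

Let $Q(\xi',\dd\xi)$ be the conditional law of $Y(0)$ given $Y(1)=\xi'$, when $Y(0)$ is distributed according to $\pi$. This probability kernel preserves $\pi$, and $\rho_{\sigma+1}=Q\rho_\sigma$. Hence
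\begin{equation}\label{energy}
\int(\rho_\sigma^2-\rho_{\sigma+1}^2)\,\dd\pi=\frac12\int\pi(\dd\xi')\iint Q(\xi',\dd\xi)\,Q(\xi',\dd\xi'')\,\big(\rho_\sigma(\xi)-\rho_\sigma(\xi'')\big)^2 .
\end{equation}
The same identity for other time steps shows that $\int\rho_\sigma^2\dd\pi$ is non-increasing. So the left side of (\ref{energy}) tends to zero.

Let $D\subset(0,\infty)^d$ be a compact cube. Let $D'$ be another, whose points have all their coordinates smaller than those of the points of $D$. The histories in which sides $1,\dots,d$ are cut once each, in that order, give a transition density which is continuous and positive on $D\times D'$. Consequently $Q(\xi',\cdot)\ge\varepsilon\pi$ on $D$, for some $\varepsilon>0$ and almost every $\xi'\in D'$. It follows from (\ref{energy}) that
\begin{equation}\label{flat}
\int_D|\rho_\sigma-m_D(\sigma)|\,\dd\pi\longrightarrow0,\qquad m_D(\sigma)=\frac1{\pi(D)}\int_D\rho_\sigma\,\dd\pi .
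\end{equation}

If $Z(\beta)<\infty$, then $|1-m_D\pi(D)|\le K\pi(D^c)$. Letting $D$ grow shows that $\rho_\sigma\to1/Z(\beta)$ in $L^1(\pi)$, which is (\ref{conv}).

If $Z(\beta)=\infty$, then (\ref{flat}) gives $\limsup\Prob(Y(\sigma)\in D_0)\le\pi(D_0)/\pi(D)$ for compact $D_0\subset D$. Letting $D$ grow shows that this probability tends to zero. The boxes with shapes in a bounded set have finite $\pi$-measure, because $\int_0^\infty r^{B-1}e^{-r^\alpha}\dd r<\infty$. Since $\rho_\sigma\le K$, their probability also tends to zero.

The evolution contracts total variation, so both conclusions extend by approximation to every initial density.

\medskip
\noindent\emph{General data.} Start from a single box. At any time, the part of the distribution in which all sides have been cut has a density, and the preceding result applies to its later evolution. If $Z(\beta)<\infty$, the volume of the remainder tends to zero, by (\ref{strata}) with $s=(2,\dots,2)$. If $Z(\beta)=\infty$, we must also consider paths on which some side is never cut. On these paths another side is cut infinitely often and tends to zero, so the shape leaves every bounded set. This proves both alternatives for a single box. Superposition and bounded convergence extend them to all data.

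Finally, by (\ref{bound}), the rescaled density of the fully cut part is at most $K\xi^{\beta-1}e^{-2^{-d}a(\xi)}$. Its convergence therefore persists with the weight $\xi^{s-2}$ whenever $Z(s+\beta-2)<\infty$. Together with (\ref{strata}), this proves (\ref{mom}).

\medskip
\noindent\emph{Location of the transition.} Passing to logarithms and integrating along $(1,\dots,1)$ gives, for $\bar s>0$,
\begin{equation}\label{Zshape}
Z(s)=\frac{\Gamma(\bar s/\alpha)}{\alpha}\int_{y_d=0}\dd y_1\cdots\dd y_{d-1}\;e^{\,s\cdot y-\bar s\,\psi(y)} .
\end{equation}
The alternative is therefore independent of $\alpha$.

Assume now the convexity condition (\ref{psi}). Let $P$ be the closed convex hull of the vectors $p(x)$. By the mean value theorem and the existence of supporting planes,
\begin{equation}\label{slope}
\lim_{\lambda\to\infty}\psi(\lambda\omega)/\lambda=\max_{p\in P}\,p\cdot\omega .
\end{equation}
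If $R^k$ is a polynomial, this identifies $kP$ with its Newton polytope, the convex hull of its exponent vectors.

The exponential of a finite concave function is integrable exactly when that function has negative asymptotic slope along every ray. By (\ref{Zshape}) and (\ref{slope}), $Z(s)$ is thus finite exactly when $s/\bar s$ is an interior point of $P$, relative to the hyperplane $\bar p=1$. For polynomials this convergence test is known [22]. We conclude that
\begin{equation}\label{newton}
\hbox{\emph{scaling holds if and only if }}\ \beta/B\in\operatorname{int}P .
\end{equation}

\medskip
\noindent\emph{Exponents beyond the transition.} Still assuming (\ref{psi}), let $q$ be the point of $P$ which minimizes $\sum_ip_i^2/\beta_i$, and let $g$ be the minimum. We show that, in probability,
\begin{equation}\label{expo}
-\frac{\ln X_i(t)}{\ln t}\longrightarrow\zeta_i=\frac{q_i}{\alpha\beta_i\,g},
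\end{equation}
where $X_i(t)$ is side $i$ of the tagged box. The argument is a stochastic form of the principle that a monotone flow escapes with the velocity of least norm [23].

It suffices to start from a single box. Put $h_i=q_i/\beta_i$ and $\|y\|^2=\sum_i\beta_iy_i^2$. By minimality, $p\cdot h\ge q\cdot h=g$ for all $p\in P$. In particular $\psi(-nh)\le\psi(0)-ng$. Let $y_n=\ln X_n$ and $w_n=y_n+nh$. The increments of $y_n$ have conditional mean $(-p_i/\beta_i)$ and bounded second moments. Hence
\begin{equation}\label{wn}
\E\|w_{n+1}\|^2\le\E\|w_n\|^2-2\,\E\big[(p(X_n)-q)\cdot w_n\big]+K .
\end{equation}
Convexity gives $p(X_n)\cdot w_n\ge\psi(y_n)-\psi(-nh)$. Therefore, for every $\varepsilon>0$,
\[
(p(X_n)-q)\cdot w_n\ \ge\ \psi(y_n)-\psi(0)-q\cdot y_n\ \ge\ -\varepsilon\|y_n\|-K_\varepsilon .
\]
The last step holds because $q$ is a limit of convex combinations of slopes of supporting planes of $\psi$. Since $\E\|y_n\|=O(n)$, summing (\ref{wn}) gives $\E\|w_n\|^2=o(n^2)$.

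Thus $y_n/n\to-h$ in probability. As $\psi$ is Lipschitz, (\ref{slope}) gives $\psi(y_n)/n\to-g$. The rate decreases along the path, so
\[
\mathcal E_{n-1}\le a(X_{n-1})\,T_n\le\mathcal E_0+\dots+\mathcal E_{n-1},
\]
and $(\ln T_n)/n\to\alpha g$. With probability tending to one, the number of cuts by time $t$ therefore lies between $(1-\varepsilon)\ln t/(\alpha g)$ and $(1+\varepsilon)\ln t/(\alpha g)$. Each side is monotone in time, and (\ref{expo}) follows.

The minimizer over the whole hyperplane $\bar p=1$ is $\beta/B$. There are consequently three regimes. If $\beta/B$ is interior to $P$, the solution scales. If it is on the boundary, all $\zeta_i=1/\alpha$ but the aspect ratios degenerate. If it is outside $P$, the $\zeta_i$ are not all equal, and the typical fragment has several length scales.

\medskip
\noindent\emph{Hidden conserved moments.} For $s_i>2-\beta_i$, one break-up of the box $x$ changes $M(s,t)$ on average by
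\begin{equation}
-x^{s-1}\sum_i p_i(x)\,\frac{s_i-2}{s_i+\beta_i-2}.
\end{equation}
If $P$ has interior points, this vanishes for all $x$ only when $s=(2,\dots,2)$. Now take $d=2$, $\beta=(2,2)$ and
\begin{equation}\label{example}
a=R^5=x_1^4x_2+x_1^3x_2^2 .
\end{equation}
Then $P$ is the segment $3/5\le p_1\le4/5$, so the area is the only conserved moment. But $(1/2,1/2)\notin P$, so there is no scaling, and (\ref{expo}) gives $\zeta=(3/13,2/13)$. Scaling can therefore fail without any hidden conserved moment.

\subsection*{Model B}

For this class, \emph{a scaling solution with shapes in $\Lambda$ exists if and only if}
\begin{equation}\label{crit}
0\ \hbox{\emph{is an interior point, relative to $L$, of the convex hull of}}\ \{f(\theta):\theta\in\Lambda\}.
\end{equation}
In words, for every direction in which the shape can change, there must be some shape whose drift opposes that direction. The rate does not enter.

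We show that both statements are equivalent to the existence of a stationary probability distribution for the chain $\theta_n$. We use two elementary facts. First, by (i) and the strong law for martingales,
\begin{equation}\label{slln}
\liminf_{n\to\infty}\ \frac1n\sum_{k<n}\bar\Delta_k\ge m_0\qquad\hbox{almost surely.}
\end{equation}
Second, if $U$ and $U'$ have the same distribution and $U'-U$ is bounded below by an integrable variable, then
\begin{equation}\label{cob}
\E(U'-U)=0 .
\end{equation}
Indeed, truncate both variables at $\pm n$. The truncated difference has mean zero and lies between $0$ and $U'-U$. Fatou's lemma shows that $U'-U$ is integrable, and dominated convergence gives (\ref{cob}).

\medskip
\noindent\emph{The criterion and stationary shapes.} Suppose that (\ref{crit}) fails. Then some non-zero $\omega\in L$ has $(\omega,f)\ge0$ on $\Lambda$. The function $G(w)=\ln(1+e^w)$ is increasing, Lipschitz and strictly convex. By (ii), $(\omega,\theta_1-\theta_0)$ is non-zero with positive probability. So $G((\omega,\theta_1))-G((\omega,\theta_0))$ is integrable and has strictly positive mean. By (\ref{cob}), the chain cannot be stationary.

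Suppose instead that (\ref{crit}) holds, and choose an origin in $\Lambda$. There are finitely many shapes $\theta^j$ such that $0$ is interior to the convex hull of the $f(\theta^j)$. Since $f$ is bounded, (\ref{mono}) gives
\[
(f(\theta),\theta)\le\min_j\,(f(\theta^j),\theta)+K\le K-\delta\|\theta\|
\]
for some $\delta>0$, with the norm of (iii). Hence
\begin{equation}\label{foster}
\E\big[\|\theta_{n+1}\|^2\,\big|\,\theta_n\big]\le\|\theta_n\|^2-2\delta\|\theta_n\|+K .
\end{equation}
From a fixed initial shape, the time averages of $\E\|\theta_n\|$ are thus bounded. The time-averaged distributions are tight, and by weak continuity any limit point is stationary. This is the usual Foster--Lyapunov argument [24].

\medskip
\noindent\emph{From scaling to stationary shapes.} Let $Y$ be stationary, and let $n(\sigma)$ count its break-ups. By the ergodic theorem, $n(\sigma)/\sigma$ converges almost surely to a limit in $[0,\infty]$ whose mean is $\E\,a(Y(0))$. On the other hand,
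\[
\ln v(Y(\sigma))-\ln v(Y(0))=\frac{d}{\alpha}\,\sigma-\sum_{k<n(\sigma)}\bar\Delta_k ,
\]
and the left side is $o(\sigma)$ in probability. By (\ref{slln}) the limit is at most $d/(\alpha m_0)$. Hence $\E\,a(Y(0))<\infty$.

For a bounded function $G$ of the shape, stationarity now gives
\[
\E\big[a(Y(0))\,(G(\theta_1)-G(\theta_0))\big]=0 .
\]
So the distribution of shapes, weighted by $a$ and normalized, is stationary for the chain.

\medskip
\noindent\emph{From stationary shapes to scaling.} The construction is analogous to that of entrance laws for self-similar Markov processes [25]. Choose an ergodic stationary distribution. Form the two-sided stationary sequence $(\theta_n,\Delta_n,\mathcal E_n)$, $n\in\mathbb Z$, and the corresponding boxes $X_n$, normalized by $v(X_0)=1$.

We have $\ln a=(\alpha/d)\ln v+\ell(\theta)$ with $\ell$ Lipschitz. By (\ref{cob}),
\[
\mu:=\E\ln\frac{a(X_0)}{a(X_1)}=\frac\alpha d\,\E\bar\Delta_0\in(0,\infty).
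\]
By the ergodic theorem $a(X_{-n})$ grows exponentially. The times (\ref{times}), now summed from $k=-\infty$, are therefore finite, and $T_{-n}\to0$.

The sequence $\ln(T_na(X_n))$ is stationary. Its increments are bounded below by those of $\ln a(X_n)$, since $T_n$ increases. A second use of (\ref{cob}) gives $\E\ln(T_1/T_0)=\mu$. Define measures $\nu_t$ by
\begin{equation}\label{nu}
\int G\,\dd\nu_t=\int_{-\infty}^\infty\dd\lambda\ \E\big[G(e^\lambda X_0);\ T_0\le e^{\alpha\lambda}t<T_1\big].
\end{equation}
Each has mass $\mu/\alpha$, and $\nu_t$ is the image of $\nu_1$ under $x\mapsto t^{-1/\alpha}x$.

Let $0<t'<t$. Split (\ref{nu}) according to the $n\ge0$ for which $T_{-n}\le e^{\alpha\lambda}t'<T_{-n+1}$, and shift the indices by $n$. The change in the normalization of the boxes is absorbed by a translation of $\lambda$. We obtain
\[
\int G\,\dd\nu_t=\sum_{n\ge0}\int\dd\lambda\ \E\big[G(e^\lambda X_n);\ T_0\le e^{\alpha\lambda}t'<T_1,\ T_n\le e^{\alpha\lambda}t<T_{n+1}\big].
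\]
By the Markov property and the lack of memory of $\mathcal E_0$, this is $\nu_{t'}$ evolved for a time $t-t'$. Hence $c=\nu_t/v$ is a scaling solution, and the proof is complete.

\medskip
For Model 2 of [13], $L=\{0\}$ and (\ref{crit}) holds trivially. For the daughter distribution of their Model 1 with $d\ge2$, the convex hull is a single point of $H$. No rate of the kind allowed here can then produce scaling. For the examples following (\ref{psi}), $f$ is an invertible affine function of $p$ which vanishes at $p=\beta/B$. So (\ref{newton}) remains the condition for a scaling solution for all those cutting rules and all rates.

\section{Shattering transitions}

Volume is lost when the tagged fragment breaks infinitely often in a finite time:
\begin{equation}
V(t)=V(0)\,\Prob(T_\infty>t).
\end{equation}
By (\ref{times}), $T_\infty$ is finite almost surely on the event $\sum_n1/a(X_n)<\infty$, and infinite almost surely on its complement.

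\subsection*{Model A}

\emph{For every admissible $R$, volume is conserved if $\alpha\ge0$, and $V(t)\to0$ if $\alpha<0$.} The first statement holds because the rate cannot increase along the tagged path. For the second we show that $R(X_n)$ decays exponentially, even if the shape degenerates.

Start from the box $l$, and fix the directions $i_1,\dots,i_n$ of the first $n$ cuts. Let $J$ be the set of sides which occur. The power laws telescope, so the probability density of the history, in the logarithms of the $n$ new lengths, is
\[
\prod_{k=1}^n\beta_{i_k}p_{i_k}(X_{k-1})\ \prod_{i\in J}\big(X_{n,i}/l_i\big)^{\beta_i}.
\]
These $n$ lengths consist of the $|J|$ final lengths $X_{n,i}$ and the lengths $X_{k-1,i_k}$ just before each cut which is not the first of its side. Work backwards from $X_n$, and for each such cut change variable by
\[
p_{i_k}(X_{k-1})\,\dd\ln X_{k-1,i_k}=\dd\ln R(X_{k-1}).
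\]
For the first cut of each side use $p_i\le1$.

If $R(X_n)\ge e^{-\delta n}R(l)$, the $n-|J|$ new variables are ordered and lie in an interval of length $\delta n$. Each final length integrates to at most $1/\beta_i$. Summing over the directions gives, for $n\ge d$,
\begin{equation}
\Prob\big(R(X_n)\ge e^{-\delta n}R(l)\big)\le KB^n\max_{1\le j\le d}\frac{(\delta n)^{n-j}}{(n-j)!}\le K_\delta\,(eB\delta)^n .
\end{equation}
Choose $\delta<1/(eB)$. The Borel--Cantelli lemma then shows that $\sum_nR(X_n)^{|\alpha|}<\infty$ almost surely, as required.

The loss of volume is explicit for $c(x,0)=x^{\beta-2}\delta(R-r)$. This has finite volume when the integral in (\ref{Zshape}) converges at $s=\beta$. By (\ref{closed}) and homogeneity, $V(t)/V(0)$ is then the same as in one dimension with index $B$ [1, 3]. There $I=r^\alpha T_\infty$ satisfies $I=\mathcal E_0+UI'$, where $I'$ is a copy of $I$, $U$ has the beta distribution with parameters $(B/|\alpha|,1)$, and the three variables on the right are independent. The beta--gamma identity shows that $I$ has the gamma distribution of index $1+B/|\alpha|$. Hence
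\begin{equation}
\frac{V(t)}{V(0)}=\frac{\Gamma(1+B/|\alpha|,\;r^\alpha t)}{\Gamma(1+B/|\alpha|)},
\end{equation}
where the numerator is the upper incomplete gamma function.

\subsection*{Model B}

\emph{If (\ref{crit}) holds, volume is again conserved for $\alpha\ge0$, and $V(t)\to0$ for $\alpha<0$.} It suffices to start from a single box. The inequality (\ref{foster}) does not involve $\alpha$. It implies that the shape returns infinitely often to a fixed bounded set [24]. For $\alpha\ge0$ the rate is bounded at these returns, so $\sum_n1/a(X_n)=\infty$.

The same inequality makes $\|\theta_n\|^2+K(N-n)$, $n\le N$, a non-negative supermartingale. Hence $\Prob(\max_{n\le N}\|\theta_n\|>\varepsilon N)=O(1/N)$. Taking $N=2^j$ shows that $\theta_n=o(n)$ almost surely, and so
\[
\ln a(X_n)=(\alpha/d)\ln v(X_n)+o(n).
\]
For $\alpha<0$ this grows at least linearly, by (\ref{slln}), and $T_\infty<\infty$. The case $L=\{0\}$ contains the transition found in [13].

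\section{Volume distributions}

The distribution of fragment volumes is $C(v,t)=\int\dd x\,\delta(v(x)-v)\,c(x,t)$. Its moments are the diagonal moments $M(n,\dots,n,t)$, so (\ref{mom}) gives both their exponents and their amplitudes.

Consider Model A with cracks nucleating on $k$-dimensional faces, so that $a=e_k(x)$ and $\beta_i=2$. Let $d\ge2$, and start from a single box of volume $V$. The Newton polytope is the convex hull of the vectors with $k$ ones and $d-k$ zeros. Its centre is an interior point for $k<d$, while for $k=d$ it is a single point. By (\ref{newton}), \emph{every one of these models scales except nucleation in the bulk.}

For surface nucleation, $k=d-1$, all the constants are elementary. The rate is the sum of the face areas $A_j=v/x_j$, and
\[
\prod_jA_j=v^{d-1},\qquad \prod_j\frac{\dd A_j}{A_j}=(d-1)\prod_j\frac{\dd x_j}{x_j}.
\]
With $\gamma=1/(d-1)$, this gives $Z(n,\dots,n)=\gamma\,\Gamma(n\gamma)^d$ for $n>0$. The mean number of fragments and the normalized moments of their volume are therefore
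\begin{equation}
N(t)\sim V\Big[\frac{\Gamma(\gamma)}{\Gamma(2\gamma)}\Big]^d t^{\gamma d},\qquad
\langle v^n\rangle\sim\Big[\frac{\Gamma((n+1)\gamma)}{\Gamma(\gamma)}\Big]^d t^{-n\gamma d}\quad(n>-1).
\end{equation}
The proof of (\ref{mom}) with $s=(1,\dots,1)$ also gives convergence of the rescaled number distribution $c/N$. Under this distribution the variables $tA_j$ become independent gamma variables of index $\gamma$.

For a brick in three dimensions the results are
\begin{equation}
c(x,t)\simeq2Vt^3\,e^{-t(x_1x_2+x_2x_3+x_3x_1)},\qquad N(t)\sim V(\pi t)^{3/2}.
\end{equation}
A gamma variable of index $1/2$ is half the square of a standard Gaussian variable, and $v=\sqrt{A_1A_2A_3}$. So $(2t)^{3/2}v$ is distributed in the limit as the absolute value of a product of three independent standard Gaussian variables.

\section{Conclusions}

The one-dimensional solution of Filippov, Ziff and McGrady has a counterpart in every dimension for every admissible measure of size $R$. What makes the model solvable is that the side to be cut is chosen according to the logarithmic gradient of $R$. The solution (\ref{scal}) attracts all data of finite volume, after normalization, exactly when its own volume is finite. For polynomial rates this is decided by the position of one point relative to the Newton polytope. When that point lies outside, the nearest point of the polytope, in the metric $\sum_ip_i^2/\beta_i$, gives the exponents of the sides. The model shatters exactly when $\alpha<0$.

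Singh and Hassan showed that hidden conserved moments do not exclude scaling. The example (\ref{example}) shows that their absence does not ensure it. For Model B, which contains both of their models, the deciding condition is (\ref{crit}). It involves only the directions in which the shape can change and the mean change of shape in one break-up.

Several questions remain. We have summed the series (\ref{series}) in closed form only for initial data $x^{\beta-2}F(R)$. We have not found the exponents of the moments for which the integrals in (\ref{mom}) diverge. For Model B the criterion concerns existence, and convergence needs further assumptions, since halving confines the sizes to a lattice. Finally, our proof that (\ref{crit}) is necessary does not use (\ref{mono}), and it would be useful to know how far (\ref{mono}) can be weakened in the converse.

\section*{References}
\begin{flushleft}

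[1] A. F. Filippov, Theory Probab. Appl. {\bf 6}, 275 (1961).

[2] R. M. Ziff and E. D. McGrady, J. Phys. A {\bf 18}, 3027 (1985).

[3] E. D. McGrady and R. M. Ziff, Phys. Rev. Lett. {\bf 58}, 892 (1987).

[4] Z. Cheng and S. Redner, J. Phys. A {\bf 23}, 1233 (1990).

[5] M. Escobedo, S. Mischler and M. Rodriguez Ricard, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 22}, 99 (2005).

[6] W. Biedrzycka and M. Tyran-Kami\'nska, \emph{Self-similar solutions of fragmentation equations revisited}, arXiv:1702.07293.

[7] B. Haas, Stochastic Process. Appl. {\bf 106}, 245 (2003).

[8] G. Tarjus and P. Viot, Phys. Rev. Lett. {\bf 67}, 1875 (1991).

[9] G. J. Rodgers and M. K. Hassan, Phys. Rev. E {\bf 50}, 3458 (1994).

[10] P. L. Krapivsky and E. Ben-Naim, Phys. Rev. E {\bf 50}, 3502 (1994).

[11] D. Boyer, G. Tarjus and P. Viot, Phys. Rev. E {\bf 51}, 1043 (1995); J. Phys. I France {\bf 7}, 13 (1997).

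[12] M. K. Hassan and G. J. Rodgers, \emph{Multifractality and multiscaling in two dimensional fragmentation}, arXiv:cond-mat/9604089.

[13] P. Singh and M. K. Hassan, \emph{On the kinetics of multi-dimensional fragmentation}, arXiv:cond-mat/9607027.

[14] W. Nagel and V. Weiss, Adv. Appl. Probab. {\bf 37}, 859 (2005).

[15] D. M. Roy and Y. W. Teh, \emph{The Mondrian process}, Advances in Neural Information Processing Systems {\bf 21} (2009).

[16] R. Cowan, Adv. Appl. Probab. {\bf 42}, 26 (2010).

[17] S. Mart\'inez and W. Nagel, \emph{Tessellation-valued processes that are generated by cell division}, arXiv:2303.16297.

[18] A. Callegaro and M. I. Roberts, \emph{A spatially-dependent fragmentation process}, arXiv:2103.09761.

[19] J. Bertoin, \emph{Random Fragmentation and Coagulation Processes} (Cambridge University Press, 2006).

[20] E. A. J. F. Peters and G. de With, Phys. Rev. E {\bf 85}, 026703 (2012); J. Bierkens, P. Fearnhead and G. Roberts, Ann. Statist. {\bf 47}, 1288 (2019).

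[21] A. Lasota and M. C. Mackey, \emph{Chaos, Fractals, and Noise} (Springer, 1994).

[22] L. Nilsson and M. Passare, J. Geom. Anal. {\bf 23}, 24 (2013).

[23] A. Pazy, Israel J. Math. {\bf 9}, 235 (1971).

[24] S. P. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability} (Springer, 1993), Chapters 11 and 12.

[25] J. Bertoin and M. Yor, Potential Anal. {\bf 17}, 389 (2002).

\end{flushleft}
\end{document}
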